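\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\h}{H^{s}_{\e}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Concentrating solutions without truncation]{A short proof of multiplicity and concentration for a fractional magnetic Kirchhoff equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
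\keywords{Fractional magnetic Laplacian; Kirchhoff equation; Ljusternik--Schnirelmann category.}
\subjclass[2020]{35A15, 35R11, 58E05.}

\begin{abstract}
We give a short proof of Ambrosio's theorem on the number, concentration and decay of solutions to
\[
\left(a\e^{2s}+b\e^{4s-3}[u]_{A/\e}^{2}\right)(-\Delta)_{A/\e}^{s}u+V(x)u=f(|u|^{2})u \quad\mbox{in }\R^{3},
\]
where $s\in(\frac34,1)$, $f$ is subcritical and $V$ attains its infimum inside a bounded well. The nonlinearity is not truncated. One energy inequality localizes the functions of low energy and leads to the Palais--Smale condition, and one convolution inequality gives boundedness and decay together. The solutions obtained are distinct modulo constant phases.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
We consider complex-valued weak solutions of
\begin{equation}\label{P}
\left(a\e^{2s}+b\e^{4s-3}[u]_{A/\e}^{2}\right)(-\Delta)_{A/\e}^{s}u+V(x)u=f(|u|^{2})u \quad\mbox{in }\R^{3}
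\end{equation}
for small $\e>0$. Here $a,b>0$, $s\in(\frac34,1)$, the magnetic potential $A:\R^3\to\R^3$ is continuous, and $(-\Delta)^s_A$ is the operator associated with the quadratic form
\[
[u]_{A}^{2}=\iint_{\R^{6}}\frac{|u(x)-e^{i(x-y)\cdot A(\frac{x+y}{2})}u(y)|^{2}}{|x-y|^{3+2s}}\,dxdy .
\]
The hypotheses on $V\in C(\R^3,\R)$ are:
\begin{itemize}
\item[$(V_1)$] $V_0:=\inf_{\R^3}V>0$;
\item[$(V_2)$] for some bounded domain $\Lambda$, one has $\min_{\partial\Lambda}V>V_0$ and $M:=\{x\in\Lambda:V(x)=V_0\}\ne\emptyset$.
\end{itemize}
In particular, $M$ is compact. With $2^*_s=\frac6{3-2s}$ and $F(t)=\int_0^tf$, the hypotheses on $f\in C^1(\R,\R)$ are:
\begin{itemize}
\item[$(f_1)$] $f=0$ on $(-\infty,0]$, and $f(t)=o(t)$ as $t\to0$;
\item[$(f_2)$] $f(t)=o(t^{\frac{q-2}2})$ as $t\to\infty$, for some $q\in(4,2^*_s)$;
\item[$(f_3)$] $0<\frac\theta2F(t)\le tf(t)$ on $(0,\infty)$, for some $\theta\in(4,2^*_s)$;
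\item[$(f_4)$] $tf'(t)-f(t)\ge C_\sigma t^{\frac{\sigma-2}2}$ on $(0,\infty)$, for some $\sigma\in(4,2^*_s)$ and $C_\sigma>0$.
\end{itemize}

For the nonlinear Schr\"odinger equation, Rabinowitz \cite{Rab} found semiclassical states under the global condition $\liminf_{|x|\to\infty}V>\inf V$. Cingolani and Lazzo \cite{CL} estimated their number by the category method of Benci and Cerami \cite{BC}. Local conditions such as $(V_2)$ go back to del Pino and Felmer \cite{DF}, who truncate the nonlinearity outside $\Lambda$ and then remove the truncation by pointwise estimates. Their scheme was adapted to magnetic equations in \cite{AFF}, to Kirchhoff equations in \cite{FJ}, and to fractional Kirchhoff equations in \cite{AI}.

The variational study of $(-\Delta)^s_A$ began with d'Avenia and Squassina \cite{DS}. Multiplicity results under the global condition are in \cite{AD} and, for a critical version of \eqref{P}, in \cite{Acrit}. Ambrosio \cite{Amb} treated \eqref{P} under the hypotheses above, with $A$ H\"older continuous. For $b=0$, he later allowed continuous nonlinearities and proved a general Kato inequality \cite{Anls}, again within the truncation scheme.

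The purpose of this paper is to give a simpler proof of the main theorem of \cite{Amb}. Since $e^{i\vartheta}u$ solves \eqref{P} whenever $u$ does, we count \emph{geometrically distinct} solutions, meaning that no two differ by a constant phase. Pointwise values refer to the Lebesgue representative, set equal to zero off the Lebesgue set. Thus an almost everywhere bound on $|u|$ by a continuous function holds everywhere.

\begin{thm}\label{thm1}
Let $(V_1)$--$(V_2)$ and $(f_1)$--$(f_4)$ be satisfied, and let $\delta>0$ be so small that $M_\delta:=\{x\in\R^3:\dist(x,M)\le\delta\}\subset\Lambda$. There are $\e_\delta,C>0$ such that \eqref{P} has at least $\cat_{M_\delta}(M)$ geometrically distinct nontrivial solutions for each $\e\in(0,\e_\delta)$, with the following properties. Let $u_\e$ be any of them, and let $x_\e$ be a global maximum point of $|u_\e|$ or, more generally, any point with $|u_\e(x_\e)|\ge\frac12\sup|u_\e|$. Then $V(x_\e)\to V_0$ as $\e\to0$, and
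\begin{equation}\label{decay}
|u_\e(x)|\le\frac{C\e^{3+2s}}{\e^{3+2s}+|x-x_\e|^{3+2s}}\quad\mbox{for all }x\in\R^3 .
\end{equation}
\end{thm}

\begin{rem}
Estimate \eqref{decay} is the one reached at the end of the proof in \cite{Amb}. The statement there has a factor $C$ in the denominator too, and the two constants must be read as independent. Otherwise the estimate would force $|u_\e|\le1$. This is impossible for the admissible nonlinearity $f(t)=V_0t_+^{(\theta-2)/2}$, as one sees by testing \eqref{P} with $u_\e$.
\end{rem}

Let us outline the proof. Put $A_\e(x)=A(\e x)$, $V_\e(x)=V(\e x)$ and $\Lambda_\e=\Lambda/\e$. Then $u(\cdot/\e)$ solves \eqref{P} if and only if $u$ solves
\begin{equation}\label{Pe}
\left(a+b[u]_{A_\e}^{2}\right)(-\Delta)_{A_\e}^{s}u+V_\e(x)u=f(|u|^{2})u\quad\mbox{in }\R^3 .
\end{equation}
The main observation is that truncation is unnecessary, because $V_0$ is the infimum of $V$ on all of $\R^3$. A function of almost least energy on the Nehari set of \eqref{Pe} is a single bump, and by $(V_2)$ this bump cannot lie on $\partial\Lambda_\e$. Hence the bumps inside the well are separated from the others. We select them by adding to the energy a term which turns out to vanish on the entire sublevel that we use. This follows from the single inequality \eqref{key}, and it shortens the argument of \cite{Amb} in three ways.
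\begin{itemize}
\item Critical points solve \eqref{Pe} itself, so there is no auxiliary equation to return from. We also need no information on the existence, regularity or decay of ground states of the limit equation.
\item Functions in the sublevel are small in $L^q(\Lambda_\e^c)$. The Palais--Smale condition then follows by testing with $u_n-u$, with no cut-off functions.
\item The uniform bound and the decay both follow from $|u|\le K*|u|^{q-1}$, where $K$ is a Bessel kernel. This replaces the Moser iteration, the regularized Kato inequality and the barrier argument.
\end{itemize}

Several of the tools are borrowed. The reduced functional is that of Szulkin and Weth \cite{SW}. The category comparison follows \cite{BC,CL}, with test functions of the kind used in \cite{AD,Amb}. The compactness argument uses ideas of Lions \cite{Lions} and of Brezis and Lieb \cite{BL}. Localization on the Nehari set appears in Cao and Noussair \cite{CN}, a penalty on the mass outside the well in Byeon and Wang \cite{BW}, and the counting of phase orbits in \cite{CCl,CJT}. In Section \ref{sec5}, the test function comes from the theory of dominated semigroups \cite{O}, and the absorption of a small potential is in the spirit of \cite{BK}. Apart from basic facts on $H^s$, the only results we quote without proof are Theorem \ref{LS} and Lemma \ref{Bessel}, both classical.

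Section \ref{sec2} contains the preliminaries. The localization is proved in Section \ref{sec3}, the multiplicity in Section \ref{sec4}, and the pointwise statements in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

\noindent
Integrals without a domain are over $\R^3$. Besides the continuity of $f$, we use only the following two properties:
\begin{gather}
0\le f(t^2)\le\tfrac{V_0}2+C_0|t|^{q-2}\quad\mbox{for all }t\in\R,\label{growth}\\
f(t)/t\ \mbox{ is nondecreasing on $(0,\infty)$ and tends to $\infty$ as $t\to\infty$}.\label{mono}
\end{gather}
The first follows from $(f_1)$--$(f_3)$. In the second, the monotonicity comes from $(f_4)$. The limit comes from $(f_3)$, which gives $F(t)\ge F(1)t^{\theta/2}$ for $t\ge1$. Note that \eqref{mono} implies $F(t)\le\frac12tf(t)$ for $t\geq 0$, and $F(t)/t^2\to\infty$ as $t\to\infty$.

For a continuous vector field $\A$, write
\[
D_\A u(x,y)=u(x)-e^{i(x-y)\cdot\A(\frac{x+y}2)}u(y),\qquad
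\E_\A(u,v)=\Re\iint_{\R^6}\frac{D_\A u\,\overline{D_\A v}}{|x-y|^{3+2s}}\,dxdy .
\]
Thus $[u]_\A^2=\E_\A(u,u)$. We omit the subscript when $\A=0$. The space
\[
\h=\Big\{u\in L^2(\R^3,\CC):\ \|u\|_\e^2:=a[u]_{A_\e}^2+\int V_\e|u|^2<\infty\Big\}
\]
is complete by Fatou's lemma, so it is a Hilbert space. We include the case $\e=0$, with $A_0:=0$ and the constant potential $V_0$, so that $H^s_0=H^s(\R^3,\CC)$. See \cite{DPV} for the Sobolev and Rellich embeddings of $H^s$ and for the density of $C_c^\infty$ in it. The triangle inequality gives $\big||u(x)|-|u(y)|\big|\le|D_{A_\e}u(x,y)|$. Hence we have the diamagnetic inequality of \cite{DS}, and a Sobolev inequality with $S$ independent of $\e$:
\begin{equation}\label{dia}
[|u|]\le[u]_{A_\e},\qquad\|u\|_{L^q}\le S\|u\|_\e .
\end{equation}

\begin{lem}\label{basic}
$(i)$ If $w\in H^s(\R^3,\CC)$ is supported in $B_R$, then for every $T>0$
\[
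\big|[w]_\A-[w]\big|\le C(s)\Big(T^{1-s}\sup_{B_{R+T}}|\A|+T^{-s}\Big)\|w\|_{L^2}.
\]
$(ii)$ Fix $\e\ge0$. If $z_n\rightharpoonup0$ in $\h$, then $z_n\to0$ in $L^q_{\rm loc}$, and for every $u\in\h$
\begin{equation}\label{cross}
\int\big(|u||z_n|+|u|^{q-1}|z_n|+|u||z_n|^{q-1}\big)\to0 .
\end{equation}
\end{lem}

\begin{proof}
We have $|D_\A w-Dw|\le\min\{2,|x-y||\A(\frac{x+y}2)|\}\,|w(y)|$. Integrating the square against $|x-y|^{-3-2s}$, separately on $|x-y|<T$ and on $|x-y|\ge T$, gives $(i)$.

The same pointwise bound shows that restriction maps $\h$ continuously into $H^s(B_R)$, which embeds compactly in $L^q(B_R)$. By H\"older's inequality, the part of \eqref{cross} over $B_R$ therefore tends to $0$. The remaining part is small for large $R$, uniformly in $n$, since $u\in L^2\cap L^q$ and $(z_n)$ is bounded in $L^2\cap L^q$.
\end{proof}

Recall that $\cat_Y(Z)$ is the least number of closed sets, each contractible in $Y$, needed to cover $Z$. We use the Ljusternik--Schnirelmann theorem in the following form; see \cite{Palais}, and also \cite{CL}.

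\begin{thm}\label{LS}
Let $P$ be a complete smooth Riemannian manifold modelled on a Hilbert space, let $\Phi\in C^1(P,\R)$ be bounded below, and let $d<d'$. Suppose that $d$ is not a critical value, and that every sequence in $\{\Phi\le d'\}$ along which $\|\Phi'\|\to0$ has a convergent subsequence. Then $Y=\{\Phi\le d\}$ contains at least $\cat_Y(Y)$ critical points.
\end{thm}

We also need the standard bounds for the Bessel kernel \cite[Section 3]{FQT}. A dilation accounts for $\lambda$ and for our normalization of $\E$.

\begin{lem}\label{Bessel}
For each $\lambda>0$ there is a function $K_\lambda$ with $0\le K_\lambda(x)\le C\min\{|x|^{2s-3},|x|^{-3-2s}\}$ such that, for real $h\in L^2$, the function $z=K_\lambda*h$ lies in $H^s$ and satisfies
\begin{equation}\label{res}
\E(z,\psi)+\lambda\int z\psi=\int h\psi\quad\mbox{for all }\psi\in H^s(\R^3,\R).
\end{equation}
\end{lem}

\noindent
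Since $q<2^*_s$, we have $K_\lambda\in L^1\cap L^{q/2}$. By density, the lemma also holds for $h\in L^{q/(q-1)}\subset H^{-s}$.

\section{Variational setting and the reduced functional}\label{sec3}

\noindent
For $\e\ge0$, the functional
\[
J_\e(u)=\frac12\|u\|_\e^2+\frac b4[u]_{A_\e}^4-\frac12\int F(|u|^2)
\]
is $C^1$ on $\h$, by \eqref{growth} and \eqref{dia}. For $\e>0$, its critical points are the weak solutions of \eqref{Pe}. Set
\[
\N_\e=\{u\in\h\setminus\{0\}:\langle J_\e'(u),u\rangle=0\},\qquad
\Psi_\e(u)=\sup_{t\ge0}J_\e(tu),\qquad c_0=\inf_{H^s_0\setminus\{0\}}\Psi_0 .
\]

\begin{lem}\label{Nehari}
Let $\e\ge0$.
\begin{itemize}
\item[$(i)$] For each $u\ne0$ there is a unique $t_\e(u)>0$ with $t_\e(u)u\in\N_\e$. Moreover $\Psi_\e(u)=J_\e(t_\e(u)u)$, and
\begin{equation}\label{quarter}
J_\e(tu)\ge\tfrac14t^2\|u\|_\e^2\quad\mbox{for }0\le t\le t_\e(u).
\end{equation}
\item[$(ii)$] There is $\rho>0$, independent of $\e$, such that $\|u\|_{L^q}\ge\rho$ and $\|u\|_\e\ge\rho$ on $\N_\e$.
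\item[$(iii)$] $\Psi_\e\in C^1(\h\setminus\{0\})$, and $\Psi_\e'(u)=t_\e(u)J_\e'(t_\e(u)u)$.
\end{itemize}
\end{lem}

\begin{proof}
$(i)$ By \eqref{mono}, the function
\begin{equation}\label{fiber}
\frac1{t^3}\frac d{dt}J_\e(tu)=\frac{\|u\|_\e^2}{t^2}+b[u]_{A_\e}^4-\int\frac{f(t^2|u|^2)}{t^2}|u|^2
\end{equation}
decreases strictly from $+\infty$ to $-\infty$ on $(0,\infty)$. Its zero is $t_\e(u)$. For $t\le t_\e(u)$, the bound $F(r)\le\frac12rf(r)$ gives $J_\e(tu)\ge J_\e(tu)-\frac14\langle J_\e'(tu),tu\rangle\ge\frac14t^2\|u\|_\e^2$.

$(ii)$ This follows from \eqref{growth} and \eqref{dia}, since on $\N_\e$
\[
\|u\|_\e^2\le\int f(|u|^2)|u|^2\le\big(\tfrac12+C_0S^2\|u\|_{L^q}^{q-2}\big)\|u\|_\e^2 .
\]

$(iii)$ The map $t_\e$ is continuous, because \eqref{fiber} is continuous in $u$ and strictly decreasing in $t$. With $t=t_\e(u)$ and $t'=t_\e(u+h)$,
\[
J_\e(t(u+h))-J_\e(tu)\le\Psi_\e(u+h)-\Psi_\e(u)\le J_\e(t'(u+h))-J_\e(t'u).
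\]
By the mean value theorem, both ends equal $t\langle J_\e'(tu),h\rangle+o(\|h\|_\e)$.
\end{proof}

For $\e>0$ and $u\in\h\setminus\{0\}$, define
\[
m_\e(u)=\frac{\int_{\Lambda_\e}|u|^2}{\int|u|^2},\qquad
\beta_\e(u)=\frac{\int_{\Lambda_\e}\e x\,|u|^2}{\int|u|^2},\qquad
\Phi_\e(u)=\Psi_\e(u)+\big(\tfrac12-m_\e(u)\big)_+^2 .
\]
These maps are $C^1$, and they are unchanged when $u$ is multiplied by a nonzero complex number. Let
\[
d_\e=\inf\Big\{\max_{y\in M}\Phi_\e(\gamma(y)):\ \gamma\in C(M,\h\setminus\{0\}),\ \beta_\e(\gamma(y))=y\mbox{ for all }y\in M\Big\},
\]
with $\inf\emptyset=\infty$.

\begin{lem}\label{upper}
We have $\limsup_{\e\to0}d_\e\le c_0$.
\end{lem}

\begin{proof}
By density and the continuity of $\Psi_0$, it suffices to show that $\limsup d_\e\le\Psi_0(w)$ for each nonzero $w\in C_c^\infty(\R^3,\CC)$. After a translation, $\int x|w|^2=0$. Put
\[
\gamma_\e(y)(x)=e^{iA(y)\cdot x}\,w(x-y/\e),\qquad y\in M .
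\]
For fixed $\e$, these functions are supported in one ball and depend continuously on $y$ in the $C^1$ norm. Hence $\gamma_\e:M\to\h$ is continuous, by Lemma \ref{basic}$(i)$. For small $\e$ they are supported in $\Lambda_\e$, so $m_\e(\gamma_\e(y))=1$ and $\beta_\e(\gamma_\e(y))=y$.

A translation shows that $[\gamma_\e(y)]_{A_\e}=[w]_\A$ with $\A(x)=A(y+\e x)-A(y)$. Letting $\e\to0$ and then $T\to\infty$ in Lemma \ref{basic}$(i)$, we get $[\gamma_\e(y)]_{A_\e}\to[w]$. Also $\int V_\e|\gamma_\e(y)|^2\to V_0\int|w|^2$. Both limits are uniform on $M$. Thus
\[
J_\e(t\gamma_\e(y))\le J_0(tw)+o(1)(t^2+t^4),
\]
with $o(1)$ independent of $t$ and $y$. Since $J_0(tw)/t^4\to-\infty$ as $t\to\infty$, the supremum over $t\ge0$ of the right-hand side tends to $\Psi_0(w)$.
\end{proof}

We shall find the solutions in the set
\[
X_\e=\{u\in\N_\e:\Phi_\e(u)\le d_\e+\e\}.
\]
From now on $\e$ is so small that $d_\e+\e\le c_0+1$. Then \eqref{quarter} gives
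\begin{equation}\label{bound}
\|u\|_\e^2\le4(c_0+1)\quad\mbox{for all }u\in X_\e .
\end{equation}
The next result is the core of the proof.

\begin{prop}\label{conc}
Let $\e_n\to0$ and $u_n\in X_{\e_n}$. Along a subsequence, there are $\xi_n\in\R^3$ such that $v_n:=|u_n|(\cdot+\xi_n)$ converges in $H^s$ to some $v\ne0$, and $y_n:=\e_n\xi_n$ converges to some $y\in M$.
\end{prop}

\begin{proof}
{\bf Step 1.} \emph{A nonzero weak limit.} Let $Q=(0,1)^3$. Summing the Sobolev inequality for $|u_n|$ over the cubes $\xi+Q$, $\xi\in\mathbb Z^3$, and using \eqref{dia}, we obtain
\[
\rho^q\le\|u_n\|_{L^q}^q\le C\|u_n\|_{\e_n}^2\sup_{\xi}\|u_n\|_{L^q(\xi+Q)}^{q-2}.
\]
By \eqref{bound}, we can choose $\xi_n$ so that $\|v_n\|_{L^q(Q)}$ stays away from $0$. Along a subsequence $v_n\rightharpoonup v$ in $H^s$, and $v\ne0$ by Lemma \ref{basic}$(ii)$. Put $z_n=v_n-v$.

\smallskip
{\bf Step 2.} \emph{Strong convergence.} Let $I_n=\int(V(\e_nx+y_n)-V_0)v_n^2$, which is nonnegative by $(V_1)$. By \eqref{dia}, $J_0(tv_n)+\frac{t^2}2I_n\le J_{\e_n}(tu_n)\le\Psi_{\e_n}(u_n)$. Hence Lemma \ref{upper} gives, uniformly in $t\ge0$,
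\begin{equation}\label{key}
J_0(tv_n)+\tfrac{t^2}2I_n+\big(\tfrac12-m_{\e_n}(u_n)\big)_+^2\le c_0+o(1).
\end{equation}
We take $t=\tau_n:=\min\{t_0(v),t_0(z_n)\}$, where $t_0(0):=\infty$. The sequence $(\tau_n)$ is bounded. It is also bounded away from $0$, since $t_0(z_n)\ge\rho/\|z_n\|_0$.

For real $r_1,r_2$, we have
\[
\big|F((r_1+r_2)^2)-F(r_1^2)-F(r_2^2)\big|\le C\big(|r_1||r_2|+|r_1|^{q-1}|r_2|+|r_1||r_2|^{q-1}\big).
\]
Indeed, by symmetry we may assume $|r_2|\le|r_1|$, and then \eqref{growth} and the mean value theorem apply. By \eqref{cross}, it follows that $\int F(\tau_n^2v_n^2)=\int F(\tau_n^2v^2)+\int F(\tau_n^2z_n^2)+o(1)$. Weak convergence gives $\|v_n\|_0^2=\|v\|_0^2+\|z_n\|_0^2+o(1)$ and $[v_n]^4\ge[v]^4+[z_n]^4+o(1)$. Therefore
\[
J_0(\tau_nv_n)\ge J_0(\tau_nv)+J_0(\tau_nz_n)+o(1)\ge c_0+\tfrac14\tau_n^2\min\{\|v\|_0^2,\|z_n\|_0^2\}+o(1).
\]
The last inequality holds because one of $\tau_nv$ and $\tau_nz_n$ lies on $\N_0$, and so has energy at least $c_0$, while \eqref{quarter} applies to the other. Comparing with \eqref{key} and recalling that $v\ne0$, we conclude that
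\[
\|z_n\|_0\to0,\qquad I_n\to0,\qquad\liminf_{n\to\infty} m_{\e_n}(u_n)\ge\tfrac12 .
\]

{\bf Step 3.} \emph{Location.} Choose $R$ with $\int_{B_R}v^2>\frac12\int v^2$. By Step 2, $B_R(\xi_n)$ must meet $\Lambda_{\e_n}$ for large $n$. So, along a subsequence, $y_n\to y\in\overline\Lambda$ and $v_n\to v$ a.e. Fatou's lemma gives $(V(y)-V_0)\int v^2\le\liminf I_n=0$, and $y\in M$ by $(V_2)$.
\end{proof}

\begin{cor}\label{cor}
Let $\delta,\eta>0$. If $\e$ is small enough, every $u\in X_\e$ satisfies
\[
m_\e(u)>\tfrac12,\qquad\beta_\e(u)\in M_\delta,\qquad\|u\|_{L^q(\Lambda_\e^c)}\le\eta .
\]
\end{cor}

\begin{proof}
Otherwise, apply Proposition \ref{conc} to a sequence of counterexamples. Then $v_n\to v$ in $L^2\cap L^q$, and $\e_nx+y_n\to y\in\Lambda$ for each $x$. Dominated convergence gives $m_{\e_n}(u_n)\to1$, $\beta_{\e_n}(u_n)\to y\in M$ and $\|u_n\|_{L^q(\Lambda_{\e_n}^c)}\to0$, a contradiction.
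\end{proof}

\section{Multiplicity result for the rescaled problem}\label{sec4}

\noindent
We first check compactness at fixed $\e$.

\begin{lem}\label{PS}
If $\e$ is small enough, every sequence $(u_n)\subset X_\e$ with $J_\e'(u_n)\to0$ has a subsequence converging in $\h$.
\end{lem}

\begin{proof}
Fix $\eta>0$ with $2^qC_0S^2(3\eta)^{q-2}\le\frac14$, and take $\e$ as in Corollary \ref{cor}. By \eqref{bound}, we may assume that $z_n:=u_n-u\rightharpoonup0$ for some $u\in\h$. Then $z_n\to0$ in $L^q(\Lambda_\e)$, while $u_n$ and $u$ have norm at most $\eta$ in $L^q(\Lambda_\e^c)$. So $\|z_n\|_{L^q}\le3\eta$ for large $n$.

In the relation $\langle J_\e'(u_n),z_n\rangle=o(1)$, the Kirchhoff term has a favourable sign, because $\E_{A_\e}(u_n,z_n)=[z_n]_{A_\e}^2+o(1)$. Using \eqref{growth}, $|u_n|\le|u|+|z_n|$ and \eqref{cross}, we find
\[
\|z_n\|_\e^2\le\int f(|u_n|^2)|u_n||z_n|+o(1)\le\frac{V_0}2\|z_n\|_{L^2}^2+2^qC_0\|z_n\|_{L^q}^q+o(1)\le\frac34\|z_n\|_\e^2+o(1).
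\]
Hence $z_n\to0$.
\end{proof}

\begin{thm}\label{multiple}
Let $\delta>0$. If $\e$ is small enough, $X_\e$ contains at least $\cat_{M_\delta}(M)$ geometrically distinct solutions of \eqref{Pe}.
\end{thm}

\begin{proof}
Let $P$ be the complex projective space of $\h$, that is, its unit sphere modulo phases. With the quotient metric, $P$ is a complete smooth Riemannian manifold. The maps $\Phi_\e\ge0$ and $\beta_\e$ descend to $P$. For a unit vector $w$, the differential $\Phi_\e'(w)$ vanishes on $\CC w$, so its norm is the same in $\h$ and on $P$.

The map $w\mapsto u=t_\e(w)w$ identifies the points of $Z=\{\Phi_\e\le d_\e+\e\}\subset P$ with the phase orbits in $X_\e$. By Corollary \ref{cor}, $\Phi_\e=\Psi_\e$ in a neighbourhood of $Z$. Lemma \ref{Nehari} therefore gives, on $Z$,
\[
\Phi_\e'(w)=\|u\|_\e\,J_\e'(u),\qquad\|u\|_\e\ge\rho .
\]
So the critical points in $Z$ correspond to the orbits of solutions in $X_\e$, and Lemma \ref{PS} gives the Palais--Smale condition on $Z$.

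We may assume that $Z$ contains only finitely many critical points. Pick a noncritical value $d\in(d_\e,d_\e+\e)$, and let $Y=\{\Phi_\e\le d\}\subset P$. The definition of $d_\e$ and Corollary \ref{cor} provide continuous maps
\[
M\stackrel{\gamma}{\longrightarrow}Y\stackrel{\beta_\e}{\longrightarrow}M_\delta
\]
whose composition is the inclusion. The preimage under $\gamma$ of a closed set contractible in $Y$ is then closed and contractible in $M_\delta$. Hence $\cat_Y(Y)\ge\cat_{M_\delta}(M)$, and Theorem \ref{LS} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec5}

\noindent
By \eqref{bound}, there is $\kappa_0$, independent of $\e$, such that $a+b[u]_{A_\e}^2\le\kappa_0$ on $X_\e$. Fix
\[
\lambda=\frac{V_0}{2\kappa_0},\qquad K=\frac{C_0}aK_\lambda,\qquad\omega(x)=(1+|x|)^{-3-2s}.
\]

\begin{lem}\label{dom}
Every solution $u\in X_\e$ of \eqref{Pe} satisfies $|u|\le K*|u|^{q-1}$ a.e.
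\end{lem}

\begin{proof}
Let $v=|u|$ and $z=K*v^{q-1}\ge0$. Both lie in $H^s$, and hence so does $\psi=(v-z)_+$. Put $\varphi=\psi\sgn u$, where $\sgn p=p/|p|$ and $\sgn0=0$.

We check that $\varphi\in\h$. We have $\varphi=G(u,z)$, where $G(p,r)=(|p|-r)_+\sgn p$ is $p$ minus its projection onto the closed disc of radius $r$. The map $G$ is $2$-Lipschitz in $p$, is $1$-Lipschitz in $r$, and commutes with rotations of $p$. So $|D_{A_\e}\varphi|\le2|D_{A_\e}u|+|Dz|$. Since also $|\varphi|\le|u|$, the claim follows.

For $p,p'\in\CC$ and $r,r'\ge0$, expanding the product gives
\[
\Re\big[(p-p')\overline{(r\sgn p-r'\sgn p')}\big]\ge(|p|-|p'|)(r-r').
\]
Take $p=u(x)$, $p'=e^{i(x-y)\cdot A_\e(\frac{x+y}2)}u(y)$, $r=\psi(x)$ and $r'=\psi(y)$. This yields $\E_{A_\e}(u,\varphi)\ge\E(v,\psi)$. Now test \eqref{Pe} with $\varphi$, use $(V_1)$ and \eqref{growth}, and divide by $a+b[u]_{A_\e}^2\in[a,\kappa_0]$. We obtain
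\[
\E(v,\psi)+\lambda\int v\psi\le\frac{C_0}a\int v^{q-1}\psi=\E(z,\psi)+\lambda\int z\psi,
\]
where the equality is \eqref{res}. Since $\E(v-z,(v-z)_+)\ge0$, it follows that $\int\psi^2\le0$.
\end{proof}

The next lemma gives boundedness and decay at the same time.

\begin{lem}\label{weight}
Suppose that $v_n\to v$ in $L^q$ and $0\le v_n\le K*v_n^{q-1}$. Then there is $L>0$ such that $v_n\le L\omega$ a.e. for all large $n$.
\end{lem}

\begin{proof}
First, $\|K(x-\cdot)\,\omega\|_{L^{q/2}}\le C\omega(x)$ for all $x$. For $|x|\le2$, this holds because $K\in L^{q/2}$. For $|x|>2$, we have $K(x-y)\le C\omega(x)$ when $|y|\le|x|/2$, and $\omega(y)\le C\omega(x)$ otherwise. The bound follows since $\omega,K\in L^{q/2}$.

For $0\le g\in L^q$, consider the order-preserving linear operator $T_gh=K*(g^{q-2}h)$. The bound above and the inequalities of H\"older and Young give
\begin{equation}\label{T}
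T_g\omega\le C_1\|g\|_{L^q}^{q-2}\,\omega,\qquad\|T_gh\|_{L^q}\le C_1\|g\|_{L^q}^{q-2}\|h\|_{L^q}.
\end{equation}
As $k\to\infty$, $(v-k\omega)_+\to0$ in $L^q$. So we can fix $k$ such that $g_n:=2(v_n-k\omega)_+$ satisfies $C_1\|g_n\|_{L^q}^{q-2}\le\frac12$ for all large $n$. From $v_n\le\max\{g_n,2k\omega\}$ we get $v_n^{q-1}\le g_n^{q-2}v_n+(2k\omega)^{q-1}$. Hence
\[
v_n\le T_{g_n}v_n+(2k)^{q-1}T_\omega\omega\le T_{g_n}v_n+\tfrac L2\omega,
\]
with $L$ independent of $n$. Put $h_n=(v_n-L\omega)_+\in L^q$. By \eqref{T}, $T_{g_n}v_n\le T_{g_n}h_n+\frac L2\omega$, and therefore $h_n\le T_{g_n}h_n$. By \eqref{T} again, $\|h_n\|_{L^q}\le\frac12\|h_n\|_{L^q}$. Thus $h_n=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The required solutions are the functions $u_\e=u(\cdot/\e)$, where $u\in X_\e$ is given by Theorem \ref{multiple}.

Take any $\e_n\to0$, any solutions $u_n\in X_{\e_n}$, and any points $p_n$ with $|u_n(p_n)|\ge\frac12\sup|u_n|$. By Proposition \ref{conc} and Lemmas \ref{dom} and \ref{weight}, along a subsequence
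\[
|u_n|\le L\,\omega(\cdot-\xi_n)\quad\mbox{in }\R^3,\qquad\e_n\xi_n\to y\in M .
\]
Since $\rho^q\le\|u_n\|_{L^\infty}^{q-2}\|u_n\|_{L^2}^2$, the bound \eqref{bound} shows that $|u_n(p_n)|$ stays away from $0$. Hence $|p_n-\xi_n|\le R$ for some $R$. It follows that
\[
V(\e_np_n)\to V(y)=V_0,\qquad|u_n|\le L(1+R)^{3+2s}\,\omega(\cdot-p_n).
\]
The sequences were arbitrary. So $V(x_\e)\to V_0$, and there are $\e_\delta,C>0$ such that, for $\e<\e_\delta$ and every choice of $u_\e$ and $x_\e$,
\[
|u_\e(x)|\le C\,\omega\Big(\frac{x-x_\e}\e\Big)\le\frac{C\e^{3+2s}}{\e^{3+2s}+|x-x_\e|^{3+2s}}\quad\mbox{for all }x\in\R^3.\qedhere
\]
\end{proof}

\end{document}
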